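\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\p}{\partial}
\newcommand{\nn}{\mathsf{n}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\begin{document}
\title{Rigidity and non--existence of Joyce structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Joyce structures are complex hyper--K\"ahler metrics which are expected to encode Donaldson--Thomas invariants. We show that, over a sufficiently non--degenerate family of abelian varieties of dimension at most four, the null--K\"ahler potential of every non--trivial meromorphic Joyce structure is quadratic in half of the fibre coordinates.

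We deduce that the unfolding spaces of the $E_6$ and $E_8$ singularities carry no non--trivial Joyce structure. For $A_2$ we find all Joyce structures: they correspond to perturbations of Painlev\'e I.
\end{abstract}
\maketitle

\section{Introduction}
Let $(M,\omega)$ be a complex symplectic manifold of dimension $2n$, with Darboux coordinates $x^i$ and induced fibre coordinates $y^i$ on $TM$. The normal form of a null--K\"ahler metric \cite{D} is
\begin{equation}\label{metric}
g=\sum_{i,j}\omega_{ij}\,dy^i\odot dx^j+\frac{\p^2\Theta}{\p y^i\p y^j}\,dx^i\odot dx^j .
\end{equation}
A Joyce structure \cite{Br1,BSt,Br3} is a hyper--K\"ahler metric of this form which is odd, homogeneous, and periodic with respect to a lattice $\Lambda\subset TM$. The metric is allowed to have poles. There is always a trivial example, which corresponds to vanishing Donaldson--Thomas invariants.

Bridgeland \cite{Br1} proposed that the Donaldson--Thomas invariants of a three--dimensional Calabi--Yau category define a Joyce structure on its space of stability conditions. Dynkin quivers are the first test of this proposal, and the Euler form is non--degenerate for $A_{2n}$, $E_6$ and $E_8$. The $A_2$ structure was constructed by Bridgeland and Masoero \cite{BM} from Painlev\'e I, and the $A_{2n}$ structures by Dunajski and Moy \cite{DM,Mo}. These, like the examples in \cite{Br2,BDM}, come from isomonodromic deformations of rank two systems. It has not been known whether type $E$ can be reached in another way. Nor has there been a uniqueness result, a gap pointed out in \cite{BM}.

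We shall address both questions without assuming any relation to isomonodromy, and without growth conditions. In the Dynkin examples $TM$ contains a Lagrangian distribution $\F$ such that $\A=TM/(\F+\Lambda)$ is a family of abelian varieties. We collect the properties of this family in \S\ref{s2}, where a base which has them is called \emph{admissible}. In \S\ref{s3} we prove a Liouville theorem on $TM/\Lambda$, and in \S\ref{s4} we use it to locate the poles of the metric. This leads, in \S\ref{s5}, to a normal form.

\begin{theo}\label{t1}
Let $M$ be an admissible base of dimension $2n\leq 8$. Let $(H_a,t^a)$ be Darboux coordinates such that $t$ is constant along $\F$, and let $(s_a,\phi^a)$ be the induced fibre coordinates. The potential of any non--trivial Joyce structure on $M$ is of the form
\begin{equation}\label{normal}
\Theta=\frac12\sum_{a,b}G^{ab}s_as_b+\sum_a B^as_a+C,
\end{equation}
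where $G,B,C$ depend only on $(H,t,\phi)$.
\end{theo}

Thus the projectable hyper--Lagrangian foliation, which was found in \cite{DM} in the isomonodromic examples, is forced by the axioms. Our main result is established in \S\ref{s6}.

\begin{theo}\label{t2}
Let $M$ be the complement of the discriminant in the unfolding space of the $E_6$ or $E_8$ singularity, with the lattice defined by the periods. Every Joyce structure on $M$, or on a finite unramified cover of $M$, is trivial.
\end{theo}

For a Dynkin quiver this manifold $M$ is the standard model of the space of stability conditions modulo spherical twists, with the periods as central charges. The identification is a theorem in type $A$ \cite{BSm,BQS}. In type $E$ it is the expected answer, and we neither prove nor use it. Granting it, Theorem \ref{t2} shows that Bridgeland's proposal fails for $E_6$ and $E_8$: their Donaldson--Thomas invariants do not vanish, and a structure canonically defined by them would be invariant under spherical twists.

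In \S\ref{s7} we solve the classification problem for $A_2$.

\begin{theo}\label{t3}
The non--trivial Joyce structures on the $A_2$ base are given by $m^{-3}\Theta_U(x,my)$, where $m$ is a positive integer, and $U(q,t)$ is a rational function of weight $-6$ when $(q,t)$ have weights $(2,4)$. Here $\Theta_0$ is the Bridgeland--Masoero potential, $\Theta_U$ is defined by (\ref{thetaU}), and its twistor distribution reduces to
\begin{equation}\label{PI}
\lambda^2\ddot q=6q^2+2t+\lambda^2U(q,t).
\end{equation}
If the polar set of the metric contains no fibre of $TM$, and (\ref{PI}) has the Painlev\'e property, then $U=0$.
\end{theo}

\section{Preliminaries}\label{s2}
\subsection{Joyce structures}
Assume that $TM$ contains a local system of lattices $\Lambda$ with $\Lambda\otimes\mathcal O_M=TM$, that the resulting flat connection is torsion--free, and that $\omega$ is parallel. Coordinates with parallel differentials will be called linear. We write
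\[
x=(H_a,t^a),\quad y=(s_a,\phi^a),\quad \omega=\sum_a dH_a\wedge dt^a,\quad
\{u,v\}=\sum_a(u_{s_a}v_{\phi^a}-u_{\phi^a}v_{s_a}),
\]
where subscripts denote partial derivatives. The metric (\ref{metric}) is hyper--K\"ahler if the vector fields
\[
l_i=\frac{\p}{\p y^i}+\lambda\Big(\frac{\p}{\p x^i}+\{\Theta_{y^i},\cdot\}\Big),
\]
which span the twistor distribution, commute for all $\lambda$. Equivalently
\begin{equation}\label{heav}
\Theta_{x^iy^j}-\Theta_{x^jy^i}+\{\Theta_{y^i},\Theta_{y^j}\}=C_{ij}(x)
\end{equation}
for some functions $C_{ij}$.

\begin{defi}
A Joyce structure on $M$ is a meromorphic metric on $TM$, locally of the form (\ref{metric}), such that (\ref{heav}) holds and
\begin{enumerate}
\item the Hessian $\Theta_{y^iy^j}$ is odd in $y$,
\item $g$ is invariant under translations by $\Lambda$,
\item $\mathcal L_Zg=g$, where $Z=\sum x^i\p/\p x^i$ in preferred linear coordinates (the periods).
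\end{enumerate}
It is trivial if the Hessian vanishes in linear coordinates.
\end{defi}

Condition (3) will only be used in \S\ref{s7}. A change of Darboux coordinates adds a cubic form in $y$ to $\Theta$ \cite{D,DM}. Therefore the third $y$--derivatives of $\Theta$ are always even and $\Lambda$--periodic, and the higher ones are tensors on
\[
\X=TM/\Lambda .
\]
The fibres of $\X\to M$ are copies of $(\C^*)^{2n}$, and contain the compact tori $T=\Lambda_\R/\Lambda$. An irreducible divisor in $\X$ is called \emph{horizontal} if it is not a union of fibres.

Only the Hessian of $\Theta$ is assumed to be meromorphic. Continuation around a horizontal component $\{\sigma=0\}$ of its polar set changes $\Theta$ by a function affine in $y$. Thus, near a general point of this component,
\begin{equation}\label{sing}
\Theta=f\sigma^{-k}+\ell\log\sigma,\qquad k\geq0,
\end{equation}
where $\ell$ is affine in $y$, and $f$ is holomorphic, and non--vanishing if $k>0$.

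We shall use the following classical fact \cite{FP}.

\smallskip\noindent
$(*)$ \emph{If the Hessian of a function, or the second fundamental form of a hypersurface, on a vector space has constant rank, then its kernel is tangent to a foliation by open subsets of affine subspaces. The gradient, or the tangent hyperplane, is constant on each leaf.}

\subsection{Admissible bases}
\begin{defi}
The base $(M,\omega,\Lambda)$ is admissible if $M$ is a smooth connected quasi--projective variety, and
\begin{enumerate}
\item[(A1)] there is an integrable Lagrangian distribution $\F$ such that $\A=TM/(\F+\Lambda)$ is an algebraic family of abelian varieties, polarised by a constant multiple $\varpi$ of $\omega$,
\item[(A2)] the monodromy group of $\Lambda$ is Zariski dense in $Sp(2n)$,
\item[(A3)] the derivative of the period matrix of $\A$ along some vector in $\F$ is invertible.
\end{enumerate}
\end{defi}

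These conditions pass to finite unramified covers. Let $V$ denote a fibre of $TM$, with the real structure $\Lambda_\R$. The Hermitian form $h(v)=i\varpi(v,\bar v)$ is taken to be positive on $\F$. A property holds at a \emph{very general} point if it holds outside a countable union of locally closed analytic sets of positive codimension.

\begin{lemma}\label{picard}
Let $L_p\subset V$ be a holomorphic family of Lagrangian subspaces, parametrised by a connected manifold, and preserved by a subgroup of finite index in the monodromy group. For very general $p$, every rational two--form which vanishes on $L_p$ is a multiple of $\varpi$. In particular a very general fibre of $\A$ is simple.
\end{lemma}
\begin{proof}
There are countably many rational forms, so one which vanishes on a very general $L_p$ vanishes on all of them. By (A2) the forms with this property make up an $Sp(2n)$--submodule of $\Lambda^2V^*$. It contains $\varpi$, and is proper if $n>1$, so it is spanned by $\varpi$. For $L=\F$ this says that a very general fibre of $\A$ has Picard number one.
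\end{proof}

\subsubsection{Example}\label{ex}
Let $M$ parametrise the smooth affine curves $F(z,w)=0$, where
\begin{align*}
A_2:\quad F&=w^2-z^3-tz-H,\\
E_6:\quad F&=w^3+z^4+u_1z^2w+u_2zw+u_3z^2+H_1+H_2z+H_3w,\\
E_8:\quad F&=w^3+z^5+u_1z^3w+u_2z^2w+u_3z^3+u_4zw+H_1+H_2z+H_3w+H_4z^2 .
\end{align*}
These curves have one point at infinity, and genus $n=1,3,4$. The periods of $w\,dz$ are local coordinates on $M$ \cite{VG}. They identify $TM$ with the first cohomology of the curves, and we take $\Lambda=H^1(\,\cdot\,,2\pi i\Z)$, with $\omega$ a constant multiple of the cup product. The vectors $\p/\p H_a$ correspond to the holomorphic differentials $-F_{H_a}dz/F_w$. They span $\F$, and $\A$ is the family of Jacobians.

Give $(z,w)$ the weights $(2,3)$, $(3,4)$ and $(3,5)$ respectively. The cup product is a residue at infinity, so $\omega$ is a polynomial two--form, of weight $10$, $14$ and $16$. Each $H_a$ has more than half of this weight. The contraction of $\omega$ with $\p/\p H_a$ therefore involves neither $H$ nor $dH$. It follows that, on each leaf of $\F$, the coefficients $H_a$ are affine functions of the Darboux coordinates of the same name. The forms $d\phi^a$ on the Jacobians are then constant linear combinations of those induced by the differentials $F_{H_a}dz/F_w$.

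The monodromy group is generated by transvections in a spanning set of conjugate vanishing cycles, which gives (A2) by \cite[\S4.4]{De}. Each family contains, after rescaling $z$ and $w$, the curves $T_a(w)-T_b(z)=\delta$, where $T_a$ are the Chebyshev polynomials and $(a,b)$ are the weights above. At $\delta=0$ the curve is irreducible with $n$ nodes, so the period matrix is $(2\pi i)^{-1}\log\delta\cdot{\bf 1}$ plus a holomorphic term. This gives (A3).

\section{A Liouville theorem}\label{s3}
From now on $M$ is admissible. Coeur\'e and Loeb \cite{CL} showed that monodromy acting on $(\C^*)^2$ can obstruct the existence of holomorphic functions on a bundle with Stein base and fibre. We need a version of this phenomenon for $\X$. Let $\|\cdot\|$ denote the Hodge norm on $\Lambda_\R$ and its dual.

Call a smooth connected affine curve $S\to M$ \emph{non--degenerate} if the derivative $\dot\tau$ of the period matrix along $S$ is generically invertible. By (A3) such curves pass through every point of $M$.

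\begin{lemma}\label{barrier}
On a non--degenerate curve there exist a continuous function $\psi\geq0$, compactly supported and not identically zero, and a constant $0<a<1$, such that $\psi\|\xi\|^a$ is subharmonic for every local flat section $\xi$ of $\Lambda_\R^*$.
\end{lemma}
\begin{proof}
Let $\xi\neq0$, and set $\rho=\log\|\xi\|$. After scaling $\xi$ we can choose a real symplectic frame such that $\tau=i{\bf 1}$ at a given point, and $\|\xi\|^2=e^T(\im\tau)^{-1}e$ for a unit vector $e$. Expanding to second order gives, as in \cite{Fo},
\[
|\p\rho|\leq\tfrac14|\dot\tau e|,\qquad \tfrac18|\dot\tau e|^2\leq\p\bar\p\rho\leq\tfrac14|\dot\tau e|^2 .
\]
Thus $dd^c\rho\geq\mu$, where $\mu$ is a continuous form, independent of $\xi$, and positive outside a discrete set.

Choose disjoint punctured discs $0<|\zeta|<1$ at the ends of $S$, and put $\eta=-\log|\zeta|$. By the Schwarz lemma $|d\rho|$ and $\Delta\rho$ are bounded in the Poincar\'e metrics of these discs, uniformly in $\xi$. Hence
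\[
\Delta(\sqrt\eta\,e^{a\rho})=\big(-\tfrac14+O(a)\big)\sqrt\eta\,e^{a\rho},
\]
and we fix $a$ so small that this is negative.

Solve the Poisson equation on the compactification of $S$, with point masses at the ends balanced by a bump form supported where $\mu>0$. After scaling, this gives a function $\varphi$ with $dd^c\varphi\leq\mu/2$, and $\varphi=c\eta+O(1)$ at each end, where $c>0$. Then
\[
dd^ce^{a(\rho-\varphi)}\geq\tfrac a2\,e^{a(\rho-\varphi)}\mu .
\]
Let $\chi\geq0$ be obtained from $\sqrt\eta$ by cutting it off, away from the ends, across compact annuli on which $\mu>0$. On these annuli $dd^c(\chi e^{a\rho})$ is bounded by a constant multiple of $e^{a\rho}\mu$, and elsewhere it is non--positive. Therefore $(e^{-a\varphi}-\delta\chi)e^{a\rho}$ is subharmonic for small $\delta>0$. The function $\psi=\max(e^{-a\varphi}-\delta\chi,0)$ vanishes near the ends, and has the required properties.
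\end{proof}

\begin{prop}\label{liouville}
\begin{enumerate}
\item A $T$--invariant plurisubharmonic function on $\X$ is constant on the fibres.
\item Let $f$ be a meromorphic section over $\X$ of a vector bundle pulled back from $M$. If $f$ has no horizontal poles, then it is constant on the fibres.
\item If $D$ is a horizontal divisor, then $c_1(\mathcal O(D))$ is non--zero on the fibres.
\end{enumerate}
\end{prop}
\begin{proof}
It is enough to work over a non--degenerate curve $S$.

(1) Such a function $\Phi$ is convex in $r=\im y$ on each fibre. For $x\in S$ and $\xi\in\Lambda_{\R,x}^*$ set
\[
u(x,\xi)=\inf_r\big(\Phi(x,r)-\xi(r)\big).
\]
This is upper semicontinuous.i By Kiselman's minimum principle \cite{Ki} (the infimum in $y$ of a plurisubharmonic function independent of $\re y$ is plurisubharmonic) it is subharmonic along flat sections $\xi$. Restricting the infimum to $\|r\|\leq1$ gives $u\leq c-\|\xi\|$ over the support of $\psi$, for some constant $c$.

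For any $b>0$ the function $u+b\psi\|\xi\|^a$ therefore attains its maximum over this support. Suppose that the maximum exceeds $c$, and transport the maximising $\xi$ along a path to the first point where $\psi=0$. By Lemma \ref{barrier} and the maximum principle the function stays at its maximum along this path. This is absurd, as $u\leq c$ at the end point. Hence $u+b\psi\|\xi\|^a\leq c$ for all $b$.

It follows that $u(x,\xi)=-\infty$ for $\xi\neq0$, first where $\psi>0$, and then, by subharmonicity, everywhere. So $\Phi(x,\cdot)$ has no non--zero subgradient, and is constant.

(2) Trivialise the bundle over $S$, and remove the poles by multiplying $f$ by a holomorphic function on $S$. Part (1) applied to $\max_T|f|$ shows that $f$ is bounded, and so constant, on each fibre.

(3) Suppose that the class vanishes, and discard any fibres contained in $D|_S$. Over the discs of a cover of $S$ we have $D=\{f_i=0\}$, by the Oka principle. Let $\Phi_i$ be the $T$--average of $\log|f_i(x,y)f_i(x,-y)|$. The differences $\Phi_i-\Phi_j$ are pluriharmonic, $T$--invariant and even, so they are harmonic functions on the base. On an open Riemann surface a cocycle of harmonic functions is a coboundary, so we may assume that the $\Phi_i$ agree. By (1) they are constant on the fibres. The average of the positive current $[D]+[-D]$ then vanishes on each fibre, and $D$ is empty.
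\end{proof}

\section{Poles}\label{s4}
Let $D\subset\X$ be a horizontal component of the polar set of a Joyce structure. Its fibres $D_x$ are hypersurfaces in the flat spaces $V/\Lambda$. Let $D^\circ$ be the connected open set where $D$ is smooth and transverse to the fibres, and the second fundamental form of $D_x$ has maximal rank. For $p\in D^\circ$ let $L_p\subset V$ be the kernel of this form, and let $\nu_p\in\mathbb P(V^*)$ be the conormal. By $(*)$ the divisor is ruled by the affine spaces $p+L_p$, and these are locally the fibres of the constant rank map $p\mapsto(x,\nu_p,L_p)$.

\begin{lemma}\label{coiso}
The subspaces $L_p$ are coisotropic.
\end{lemma}
\begin{proof}
Use (\ref{sing}), and let primes denote $y$--derivatives. If $k=0$ and $\ell$ vanishes on $D$, then $D_x$ is locally a hyperplane, and there is nothing to prove. Otherwise
\[
\Theta''=\sigma^{-k-2}(\alpha\,\sigma'\otimes\sigma'+\sigma P),
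\]
where $\alpha\neq0$ and $P$ are holomorphic. On $D$, and for $v$ tangent to $D_x$,
\[
Pv\equiv-\frac{\alpha}{k+1}\,\sigma''v\mod\sigma' .
\]
The linear terms in (\ref{heav}) are of the form $\sigma^{-k-2}\sigma'\wedge\beta+O(\sigma^{-k-1})$, and the non--linear term is $\pm\omega^{-1}(\Theta''\cdot,\Theta''\cdot)$.

Contract (\ref{heav}) with one vector field $v\in\ker\sigma'$, and take the coefficient of $\sigma^{-2k-3}$. Then contract it with two such vector fields $u,v$, and take the coefficient of $\sigma^{-2k-2}$. The linear terms contribute to neither, so on $D$
\[
\omega^{-1}(\sigma',Pv)=0,\qquad \omega^{-1}(Pu,Pv)=0 .
\]
Thus the span of $\sigma'$ and $\sigma''(TD_x)$ is isotropic. Its annihilator is $L_p$.
\end{proof}

\begin{prop}\label{poles}
If $n\leq4$, then $L_p=\F$. In particular $D$ is pulled back from a divisor in $\A$, whose fibres have generically non--degenerate second fundamental form.
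\end{prop}
\begin{proof}
\emph{Step 1: monodromy.} Let $\widetilde D$ be a component of the preimage of $D$ over the universal cover of $M$. Suppose that its stabiliser has infinite index in $\pi_1(M)$. Its translates form a locally finite family, so one of them misses the compact torus over a given point. The Chern class of this translate vanishes on the fibres. The same is then true of every translate, and of $D$, which contradicts Proposition \ref{liouville}.

The index is therefore finite. The lattice vectors which lie in $L_p$ for all $p\in\widetilde D^\circ$ span a proper subspace invariant under the stabiliser, and this is zero by (A2). Hence $L_p\cap\Lambda=0$ for very general $p$.

\smallskip
\emph{Step 2: the rulings contain no real vectors.} Let $\widehat D$ be the closure of the graph of $p\mapsto(\nu_p,L_p)$. It is irreducible, and proper over $D$. Given any point of $\widehat D$, choose a holomorphic disc
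\[
\zeta\longmapsto(x_\zeta,y_\zeta,\nu_\zeta,L_\zeta)\in\widehat D,\qquad y_\zeta\in V,
\]
centred there, and passing through a very general point. The analytic set
\[
\{(y,\zeta):\ y\in V,\ (x_\zeta,y,\nu_\zeta,L_\zeta)\in\widehat D\}
\]
contains $Z_0=\{y\in y_\zeta+L_\zeta\}$, and coincides with it near the very general point. So $Z_0$ and its translates by $\Lambda$ are irreducible components, and they are distinct by Step 1.

By local finiteness, a bounded set meets $L_0+\gamma$ for only finitely many $\gamma\in\Lambda$. This forces $L_0\cap\Lambda_\R=0$. With Lemma \ref{coiso} we conclude that $L_0$ is Lagrangian, that $h$ is non--degenerate on it, and that $V=L_0\oplus\Lambda_\R$. In particular every ruling meets $T$.

The set $\widehat D$ is a union of rulings, so it descends to a closed analytic subset of the family of compact complex tori $V/(L+\Lambda)$. By the proper mapping theorem the pairs $(x,L)$ form an irreducible analytic set $\Sigma$. It is the image of the part of $\widehat D$ which lies over the compact tori, so $\Sigma\to M$ is proper, and hence surjective.

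\smallskip
\emph{Step 3: the general fibre of $\Sigma$ is finite.} Let $Y$ be a component of this fibre, of dimension $d$. It is a projective subvariety of the Lagrangian Grassmannian.

Identify $V^*$ with $V$ using $\omega$. The cone over the conormals of $D_x$ is then Lagrangian, with tangent spaces $L$. The derivative of the tangent space of a Lagrangian submanifold is a symmetric cubic form on $L$, and for a cone the radial vector lies in the kernel of this form. So $d\leq n-1\leq3$, and on a Zariski open set of smooth points of $Y$
\[
T_LY\subset\operatorname{Sym}^2Q\subset\operatorname{Sym}^2L^*,\qquad\dim Q=d,
\]
where $Q$ is the annihilator of the kernel.

The form induced by $h$ on $\operatorname{Sym}^2Q$ has $d_+d_-$ negative eigenvalues, where $(d_+,d_-)$ is the signature of $Q$. If $1\leq d\leq3$ then $d_+d_-<d$, so the induced form is not negative definite on $T_LY$. In a chart where $L$ is the graph of a symmetric matrix $\tau$, this form is
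\[
\p\bar\p\big(-\log|\det\im\tau|\big)=\tfrac14\operatorname{tr}\big((\im\tau)^{-1}\dot\tau\,(\im\tau)^{-1}\bar{\dot\tau}\big).
\]
Take a positive Hermitian form $h_0$ on $V$. Take also a non--zero section $f$ of a power $\mathcal O(j)$ of the Pl\"ucker bundle on $Y$, which vanishes outside our Zariski open set. The function
\[
\log\frac{\det h_0|_L}{|\det h|_L|}+\frac1{2j}\log|f|^2_{h_0}
\]
attains its maximum in this open set. Its Levi form is the form above plus half of the Fubini--Study metric, so it has a positive eigenvalue if $d>0$. Therefore $d=0$.

\smallskip
\emph{Step 4: the rulings are definite.} By Step 3, $L$ is constant on the component of $D_x$ through a very general point. This component is the preimage of a divisor in the torus $V/(L+\Lambda)$. The divisor has finite stabiliser, by the definition of $L$, and so it is ample. Its class is a rational two--form vanishing on $L$, and is thus a multiple of $\varpi$ by Step 1 and Lemma \ref{picard}. Hence $h$ is definite on $L$. By Step 2 the signature is the same at all points of $\Sigma$.

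\smallskip
\emph{Step 5: comparison with $\F$.} Suppose that $h$ is negative on $L$, so that $V=\F\oplus L$. For a real vector $\xi\neq0$ the function $i\varpi(\xi_\F,\xi)$ is holomorphic on $\Sigma$, and
\[
2\re\, i\varpi(\xi_\F,\xi)=h(\xi_\F)-h(\xi_L)>0 .
\]
Over the open set where $\Sigma\to M$ is a finite covering, put
\[
\Phi(x,r)=\max_{L}\,\sup_\xi\big(\varpi(\xi,r)-\re\, i\varpi(\xi_\F,\xi)\big).
\]
This is plurisubharmonic. It is locally bounded over $M$, because $\Sigma$ is proper, so it extends to $\X$. It is not constant on the fibres, which contradicts Proposition \ref{liouville}.

So $h$ is positive on $L$. Represent $L$ and $\F$ by symmetric matrices $Z$ and $W$ in the bounded model of Siegel space, and consider Calabi's diastasis
\[
\mathsf D=\log\frac{|\det(1-Z\overline W)|^2}{\det(1-Z\overline Z)\det(1-W\overline W)}\geq0 .
\]
It is $Sp(2n,\R)$--invariant, and defines a function on $\Sigma$. At a given point we can take $W=0$ and $Z=\operatorname{diag}(r_i)$, with $0\leq r_i<1$. Put $c_i=\sqrt{1-r_i^2}$ and $X_{ij}=\dot Z_{ij}/(c_ic_j)$. Then
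\begin{align*}
\p\mathsf D&=\sum_i r_i(X_{ii}-\dot W_{ii}),\\
\p\bar\p\mathsf D&=\sum_{i,j}c_ic_j|X_{ij}-\dot W_{ij}|^2+(1-c_ic_j)\big(|X_{ij}|^2+|\dot W_{ij}|^2\big)\geq\frac1{2n}|\p\mathsf D|^2 .
\end{align*}
Thus $-\exp(-\mathsf D/2n)$ is a bounded plurisubharmonic function (compare \cite{DO} for $n=1$). Its maximum over the general fibre of $\Sigma$ extends to a bounded plurisubharmonic function on the quasi--projective variety $M$, and so is constant. By the maximum principle $\mathsf D$ is constant on $\Sigma$.

If some $r_i\neq0$, then $\p\bar\p\mathsf D=0$ makes the $i$th row of $\dot W$ vanish in every direction. At a general point this contradicts (A3). Therefore $L=\F$.
\end{proof}

\section{The normal form}\label{s5}
In this section $n\leq4$, and the coordinates are those of Theorem \ref{t1}. The fibres of $\X\to\A$ are parametrised by $s$, and $\phi$ are flat coordinates on the abelian varieties.

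\begin{lemma}\label{poly}
The potential $\Theta$ is a polynomial in $s$.
\end{lemma}
\begin{proof}
By Proposition \ref{poles} there are finitely many horizontal polar components, and in (\ref{sing}) we can take $\sigma=\phi^1-\varsigma(x,\phi')$, where $\phi'=(\phi^2,\dots,\phi^n)$. The function $f$ is entire in $s$. We claim that for $k\geq1$ the polar part of $\Pi=f\sigma^{-k}$ is polynomial in $s$. It then follows that all $s$--derivatives of $\Theta$ of sufficiently high order have no horizontal poles, and Proposition \ref{liouville} finishes the proof.

Let $a=\Pi_{ss}$, $b=\Pi_{s\phi}$, $c=\Pi_{\phi\phi}$ be the blocks of the Hessian, and let $\nn=\sigma_\phi$, regarded as a row. With $\alpha\neq0$ a scalar and $\beta$ a column,
\[
a=O(\sigma^{-k}),\qquad b=\sigma^{-k-1}\beta\nn+O(\sigma^{-k}),\qquad c=\sigma^{-k-2}(\alpha\,\nn^T\nn+\sigma c_1).
\]
The form $c_1$ is non--degenerate on $\ker\nn$, by Proposition \ref{poles}. Hence
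\[
c^{-1}=O(\sigma^{k+1}),\qquad \nn c^{-1}=O(\sigma^{k+2}),\qquad bc^{-1}=O(\sigma).
\]
The $(H,t)$ and $(t,t)$ components of (\ref{heav}) give
\[
E_1:=ac-b^2=\sigma^{-k-2}\beta_1\nn+O(\sigma^{-k-1}),\qquad E_2:=b^Tc-cb=O(\sigma^{-k-2}).
\]
The contributions of $\ell\log\sigma$ have been absorbed in the right hand sides. Their leading part in $E_2$ is a multiple of $\nn^T\nn$, and cancels on skew--symmetrising. Therefore
\begin{equation}\label{schur}
a-bc^{-1}b^T=E_1c^{-1}-bc^{-1}E_2c^{-1}=O(1).
\end{equation}

The left hand side of (\ref{schur}) is the $s$--Hessian of the Legendre transform of $\Pi$ with respect to $\phi$. Write $\Pi_\phi=\kappa^{-k-1}(1,\nu)$. For fixed $x$, the functions $(\kappa,\nu,s)$ are coordinates near a general point of the divisor, and on the divisor $\kappa=0$ and $\nu=-\varsigma_{\phi'}$. The Legendre transform is $\kappa^{-k-1}R(\kappa,\nu,s)$, where $R$ is holomorphic. By (\ref{schur}), $R$ is affine in $s$ modulo $\kappa^{k+1}$. The inverse transform is
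\[
\phi'=-R_\nu,\qquad \phi^1=-R+\nu\cdot R_\nu+\frac{\kappa R_\kappa}{k+1},\qquad \kappa^k\Pi=\frac{R_\kappa}{k+1}.
\]
So $\phi$ is affine in $s$ modulo $\kappa^{k+1}$, and independent of $s$ at $\kappa=0$, while $\kappa^k\Pi$ is affine in $s$ modulo $\kappa^k$. Solving for $(\kappa,\nu)$ as power series in $\sigma$ shows that the $k$ polar coefficients of $\Pi$ are rational in $s$, of degree bounded in terms of $k$. They are entire, and so polynomial.
\end{proof}

\noindent{\bf Proof of Theorem \ref{theo1ref}.}\label{theo1ref-anchor}
Write $\Theta=\Theta_0+\dots+\Theta_d$, with $\Theta_j$ homogeneous of degree $j$ in $s$, and suppose that $d\geq3$. The coefficients of $\Theta_d$ are periodic, so they are rational functions on each general fibre $A$ of $\A$. The terms of highest degree in (\ref{heav}) are the non--linear ones, and they give
\[
\{(\Theta_d)_{y^i},(\Theta_d)_{y^j}\}=0 .
\]
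The Hessian of $\Theta_d$ therefore has a kernel of dimension at least $n$. This kernel is not the $s$--plane, because $(\Theta_d)_{ss}\neq0$, so it contains a vector with non--zero $\phi$--component.

By $(*)$ the gradient of $\Theta_d$ is constant on a line in this direction through a general point. It is then constant on the Zariski closure of the line in $A\times\C^n$, which is a coset of an algebraic subgroup. If $A$ is simple, this subgroup surjects onto $A$, and so contains $A\times0$. Thus $(\Theta_d)_{s\phi}=0$, and by homogeneity $\Theta_d$ does not depend on $\phi$.

The metric has a horizontal pole. Otherwise the Hessian in linear coordinates would be constant on the fibres by Proposition \ref{liouville}, and being odd it would vanish. Let $e<d$ be the largest degree such that $\Theta_e$ is singular along a given horizontal component. The terms of degree $d+e-2$ in the $(H_a,t^b)$ component of (\ref{heav}) are
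\begin{equation}\label{top}
\sum_c(\Theta_d)_{s_as_c}(\Theta_e)_{\phi^c\phi^b},
\end{equation}
together with terms which only involve $\Theta_j$ with $j>e$. So (\ref{top}) is holomorphic for all $b$.

For general $s$ and a suitable $a$, the vector field $v=\sum_c(\Theta_d)_{s_as_c}\p/\p\phi^c$ on $A$ is constant and non--zero. By Proposition \ref{poles} it is transverse to the polar divisor at a general point. Integrating (\ref{top}) along $v$ shows that $(\Theta_e)_\phi$, and therefore $\Theta_e$, is holomorphic there. This is a contradiction, so $d\leq2$.\hfill$\Box$

\section{The singularities $E_6$ and $E_8$}\label{s6}
\subsection{Quadratic Hamiltonians}
Consider a potential of the form (\ref{normal}), and set
\[
K_c^{ab}=\frac{\p G^{ab}}{\p\phi^c},\qquad \D^a=\frac{\p}{\p H_a}+\sum_bG^{ab}\frac{\p}{\p\phi^b}.
\]
The functions $K_c^{ab}$ are even and meromorphic on $\A$. The vector fields $\D^a$ are the projections of $\lambda^{-1}l_{H_a}$, so they are also defined on $\A$.

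The tensor $K$ is not constant on a general fibre. If it were, the $\D^a$ would be holomorphic lifts of $\p/\p H_a$ to $\A$, and the period matrix would be constant along $\F$, contrary to (A3).

The terms of top degree in $s$ in the $(H,H)$ and $(H,t)$ components of (\ref{heav}) give
\begin{equation}\label{Keq}
[\D^a,\D^b]=0,\qquad \D^aK_b(s,s)=2\sum_{c,d,e}K_e^{ac}K_b^{ed}s_cs_d .
\end{equation}
We now restrict $\A$ to a very general leaf $t=\mbox{const}$, and keep the same name for it. Choose a very general, and so simple, fibre $A=\{H=H^0\}$. Near a general point of $A$ the vector fields $\D^a$ span a foliation which is transverse to $A$, and Lagrangian for $\sum dH_a\wedge d\phi^a$. By the Darboux--Weinstein theorem there are canonical coordinates $(q^a,p_a)$ such that $q$ is constant on its leaves, and $q=\phi$, $p=0$ on $A$.

\begin{lemma}\label{quad}
In these coordinates
\begin{equation}\label{ham}
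H_a=H^0_a+p_a+Q_a(q,p),\qquad Q_a(q,p)=-\tfrac12\sum_{b,c}K_a^{bc}(H^0,q)\,p_bp_c .
\end{equation}
Thus $H$ is a rational map on $T^*A$. The matrix $\p Q_a/\p q^b$ is generically invertible, and the functions $K_c^{ab}$ and vector fields $\p/\p\phi^a$ are rational on $T^*A$.
\end{lemma}
\begin{proof}
The vector field $\p/\p\phi^a$ is Hamiltonian, with Hamiltonian $H_a$. A line $p+\epsilon v$ in a leaf has velocity $\sum s_a\D^a$, where
\[
s_a=\frac{dH_a}{d\epsilon}=\sum_bv_b\frac{\p q^b}{\p\phi^a}.
\]
Differentiating $\D^cq=0$ with respect to $\phi^a$ gives $ds_a/d\epsilon=-K_a(s,s)$. Together with (\ref{Keq}) this shows that $K_a(s,s)$ is constant along the line. So $H$ is quadratic in $p$, with second derivative $-K(s,s)$. Evaluating at $p=0$, where $s=v$, gives (\ref{ham}). The identity $K(s,s)=-2Q(q,v)$ then expresses $K$ rationally in terms of $(q,p)$.

Finally, $Q(\cdot,p)$ is a gradient on $A$. If its derivative were degenerate for general $p$, then by $(*)$ it would be constant along lines. Lines are Zariski dense in $A$, so $K$ would be constant on $A$.
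\end{proof}

The coordinates $(q,p)$ identify open sets in two algebraic varieties. We shall show that this identification is algebraic. Assume that $M$ is as in Example \ref{ex}, so that $\A$ and the vector fields $\p_a=\p/\p\phi^a$ are defined over the field $\Bbbk=\C(H)$.

\begin{lemma}\label{alg}
The local map $(q,p)\mapsto(H,\phi)$ is a branch of a generically finite algebraic correspondence between $T^*A$ and $\A$.
\end{lemma}
\begin{proof}
Let $\mathcal M$ be the field of meromorphic germs at $H^0$. The family $\A$ is projective, so the components of $K$ lie in the function field $\mathcal M(\A)$ obtained from $\Bbbk(\A)$ by extending scalars. Let $E\subset\mathcal M(\A)$ be generated over $\Bbbk$ by $K$ and all its $\phi$--derivatives. By Lemma \ref{quad}, $E$ embeds in $\C(T^*A)$, so its transcendence degree over $\Bbbk$ is at most $n$. By the same Lemma the restrictions of $\p_1,\dots,\p_n$ to $E$ are linearly independent. They therefore form a basis of the $\Bbbk$--derivations $E\to\mathcal M(\A)$.

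Take any $\Bbbk$--derivation $\delta$ of $\mathcal M$, and extend it by zero on $\Bbbk(\A)$. It commutes with the $\p_a$ and with $\phi\mapsto-\phi$. On $E$ we have $\delta=\sum c^a\p_a$, and commuting with $\p_b$ shows that the $c^a$ do not depend on $\phi$. Now $\delta K$ is even, while $\sum c^a\p_aK$ is odd. Hence $\delta K=0$.

Elements of $\mathcal M$ annihilated by all such $\delta$ are algebraic over $\Bbbk$, so $K$ is algebraic over $\Bbbk(\A)$. Thus $(H,K)$ contains $2n$ independent functions which are algebraic on both varieties.
\end{proof}

\subsection{A holomorphic two--form}
Restrict the family of curves to $H=H^0+\epsilon^2c$, where $c\in\C^n$ is general. Its total space is the surface
\[
\mathcal S:\quad P(z,w)+\epsilon^2\ell(z,w)=0,\qquad\mbox{where}\quad P=F|_{H=H^0},\quad\ell=\sum_ac_aF_{H_a}.
\]

\begin{lemma}\label{form}
For $E_6$ and $E_8$ the two--form $\Upsilon=dz\wedge d\epsilon/F_w$ is holomorphic on a smooth projective model of $\mathcal S$.
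\end{lemma}
\begin{proof}
We have $\Upsilon=\pm dz\wedge dw/(2\sqrt{-P\ell})$. A rational two--form on a surface is holomorphic if it is square integrable, so we must show that $|P\ell|^{-1}$ is integrable on $\C^2$. It is locally integrable, because $P\ell=0$ has normal crossings.

Use the weights to rescale the shell of weighted radii between $R$ and $2R$ to the shell with $R=1$. For $E_6$ the leading term of $P\ell$ is $(w^3+z^4)w$. It has weight $16$, and only simple zeros on the shell. The volume element has weight $14$, so the integral over the shell is $O(R^{-2})$.

For $E_8$ the leading term is $(w^3+z^5)z^2$, of weight $21$, and the volume element has weight $16$. Near $z=0$ the rescaled $\ell$ is a quadratic in $z$ whose roots are at a distance comparable to $R^{-1/2}$. So the integral over the shell is $O(R^{-5}\log R)$. In both cases the sum over $R=2^j$ converges.
\end{proof}

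\noindent{\bf Proof of Theorem \ref{t2}.}
Suppose that a non--trivial Joyce structure exists. Theorem \ref{t1} applies, as $n=3$ or $4$. Lemmas \ref{quad} and \ref{alg} only use the structure near one fibre, so they are not affected by passing to a cover.

Set $\delta=1/\epsilon$ and $p=v/\delta$. By (\ref{ham}) the equation $H=H^0+\epsilon^2c$ becomes
\begin{equation}\label{Y}
\delta v+Q(q,v)=c .
\end{equation}
As $c$ is general, there is a solution with $\delta=0$ at which $\p Q/\p q$ is invertible. Let $\mathcal Y$ be the component of (\ref{Y}) through this point. Near the point $\mathcal Y$ is smooth, with coordinates $(v,\delta)$. Hamilton's equations give
\[
\frac{\p v_b}{\p\phi^a}=-\frac1\delta\,\frac{\p Q_a}{\p q^b}(q,v),
\]
and therefore
\[
d\phi^a\wedge d\epsilon=\sum_b\Big[\Big(\frac{\p Q}{\p q}\Big)^{-1}\Big]^{ab}dv_b\wedge\frac{d\delta}{\delta}.
\]
Every non--zero constant linear combination of these rational two--forms on $\mathcal Y$ has a pole along $\delta=0$.

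On the other hand, the varieties $\mathcal Y$ sweep out a dense subset of $T^*A$ as $c$ varies, so the correspondence of Lemma \ref{alg} restricts to a general one. A general point of a Jacobian determines $n$ unordered points of the curve. Hence there are a generically finite cover $\mathcal Y'\to\mathcal Y$, and rational maps $\pi_1,\dots,\pi_n$ from $\mathcal Y'$ to $\mathcal S$, such that the combination of the forms $d\phi^a\wedge d\epsilon$ which corresponds to $dz/F_w$ pulls back to
\[
\pi_1^*\Upsilon+\dots+\pi_n^*\Upsilon .
\]
By Lemma \ref{form} this is holomorphic on a smooth projective model of $\mathcal Y'$. Taking the trace shows that the combination is holomorphic on the smooth locus of $\mathcal Y$, which is a contradiction.\hfill$\Box$

\medskip\noindent{\bf Remarks}
\subsection{} For the hyperelliptic curves of type $A_{2n}$ the polynomial $\ell$ does not involve $w$. The surface $\mathcal S$ is then a conic bundle, and has no holomorphic two--forms. This is why the structures of \cite{BM,DM} escape the obstruction.

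\subsection{} Theorem \ref{t2} uses the periodicity of the metric, and its invariance under a subgroup of finite index in $\pi_1(M)$. It makes no claim about formal or non--periodic solutions of (\ref{heav}), or about solutions with infinitely many branches. The bound $n\leq4$ was only needed in Step 3 of Proposition \ref{poles}, and we do not know whether it can be removed.

\section{Painlev\'e I}\label{s7}
For $A_2$ we take $\omega=dH\wedge dt$. The coordinate on the elliptic curve is $\phi=\int dz/2w$, so that $z=\wp(\phi)$, where
\[
\wp_\phi^2=4(\wp^3+t\wp+H).
\]
In this section $\Theta_0$ denotes the potential of \cite{BM}. The flows computed there satisfy
\begin{equation}\label{bm}
l_H\wp=0,\qquad l_t^2\wp=6\wp^2+2t .
\end{equation}
The first equation gives $\D\wp=0$. The leaves of $\D$ are then $H=w^2-z^3-tz$ with $z$ fixed, and $w$ is an affine parameter on them, so that $K=-2/\wp_\phi^2$. We define
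\begin{equation}\label{thetaU}
\Theta_U=\Theta_0+C(H,t,\phi),\qquad C_{\phi\phi}=\tfrac12U(\wp,t)\,\wp_\phi .
\end{equation}

\noindent{\bf Proof of Theorem \ref{t3}.}
We first determine $G$. Fix a general $t$. Equation (\ref{Keq}) reads $\D K=2K^2$, and $[\D,\p_\phi]=-K\p_\phi$. Hence
\[
I_1=H+\frac1{2K},\qquad I_2=K\,(\p_\phi I_1)^2
\]
are even elliptic first integrals of $\D$, and $I_1$ is not constant. They satisfy a polynomial relation independent of $H$, which defines a rational curve by L\"uroth's theorem. Let $q$ be a rational parameter on this curve. The formula $(\p_\phi I_1)^2=2(I_1-H)I_2$ becomes
\begin{equation}\label{quartic}
q_\phi^2=H\psi(q)+\chi(q),\qquad I_1=-\chi/\psi,
\end{equation}
where $\psi$ and $\chi$ are rational. As $q$ is an elliptic function for each general $H$, they are polynomials of degree at most four.

The period lattice of (\ref{quartic}) contains that of $\wp$, and is invariant under the monodromy in $H$, which is $SL(2,\Z)$. It is therefore $1/m$ times the lattice of $\wp$. Replacing $\Theta$ by $m^3\Theta(x,y/m)$ preserves (\ref{heav}), and makes the two lattices equal. If the quartic in (\ref{quartic}) is $\sum_j\binom4ja_jq^{4-j}$, then its invariants are
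\[
a_0a_4-4a_1a_3+3a_2^2=-4t,\qquad a_0a_2a_4+2a_1a_2a_3-a_0a_3^2-a_1^2a_4-a_2^3=-4H .
\]
Both invariants of $\psi$ vanish, so $\psi$ has a root of multiplicity at least three, which we move to infinity.

If $\psi=4q$, the first equation gives $a_1=0$, and the second has no solution. So $\psi$ is constant, and the first equation gives $a_0=0$. An affine change of $q$ now yields $q=\wp(\phi+e)$ and $K=-2/\wp_\phi(\phi+e)^2$, where $e$ is a half--period because $q$ is even. The monodromy permutes the non--zero half--periods, and $K$ is single--valued, so $e=0$. As $G$ is odd, it agrees with the coefficient of $\Theta_0$.

Every first integral of $\D$ which is meromorphic on the $\phi$--plane is a rational function of $\wp$. Indeed $\D=(2w)^{-1}\p_w$ in the coordinates $(z,w)$, so a first integral is even about each zero of $\wp_\phi$, and these reflections generate the symmetry group of $\wp$.

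Now write $\Theta=\Theta_0+Bs+C$. The terms linear in $s$ in (\ref{heav}) give $\D(B_\phi/K)=0$. Since $B_\phi/K$ is odd, it vanishes, and $B$ can be discarded. The remaining equation, differentiated in $\phi$, is $\D(C_{\phi\phi}/\wp_\phi)=0$. This is (\ref{thetaU}), with $U$ rational in its first argument. The coordinates $(H,t,s,\phi)$ have weights $(6,4,1,-1)$, and condition (3) says that $g$ has weight $5$. So $U$ has weight $-6$, and is rational in both arguments. Conversely, each such $U$ and $m$ give an odd, periodic and homogeneous solution of (\ref{heav}).

Put $q=\wp$, and let a dot denote $\lambda^{-1}l_t$. The functions $t,q,\dot q$ are constant along $l_H$. Passing from $\Theta_0$ to $\Theta_U$ adds $-C_{\phi\phi}\p_s$ to $\lambda^{-1}l_t$, and $\p_s\dot q=K\wp_\phi$. So $\ddot q$ changes by $-\frac12UK\wp_\phi^2=U$, and (\ref{bm}) becomes (\ref{PI}).

If (\ref{PI}) has the Painlev\'e property, then $U$ is a polynomial in $q$ \cite[Ch.~XIV]{In}. If the polar set contains no fibre, then $U$ has no pole along $t=0$. A polynomial of negative weight vanishes.\hfill$\Box$

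\medskip\noindent{\bf Remark.}
The condition on the fibres cannot be dropped. If $U=12q/t^2$, then $q+\lambda^2/t^2$ satisfies Painlev\'e I.

\makeatletter\def\@currentlabel{1.1}\makeatother\label{theo1ref}
\end{document}
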